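\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\barc}{\overline{\mathbb{C}}}
\newcommand{\bard}{\overline{\mathbb{D}}}
\newcommand{\mcn}{\mathcal{N}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Ratio Asymptotics by Moving One Zero]{Ratio Asymptotics for Orthogonal Polynomials by Moving One Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Simanek says that polynomials having asymptotically the same norm and leading coefficient as the orthonormal polynomials are asymptotic to them outside the convex hull of the support of the measure. We prove it using only the Pythagorean theorem and Fej\'er's device of moving a zero to the nearest point of the convex hull. The proof needs no integral representation and no function theory, and it gives an explicit error bound. Ratio asymptotics along a set of density $1$ for regular measures on the unit disk follow.
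\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Orthogonal polynomials, Ratio asymptotics, Fej\'er's theorem, Regular measures

\vspace{2mm}

\noindent\textbf{Mathematics Subject Classification:} 42C05, 30C10

\section{Introduction}\label{intro}

Let $\mu$ be a finite positive measure on $\bbC$ whose support is compact and infinite, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Denote the orthonormal polynomials of $\mu$ by $p_n(z)=\kappa_nz^n+\cdots$, with $\kappa_n>0$. A polynomial $P$ of degree at most $n$ whose coefficient of $z^n$ is $\lambda\kappa_n$ splits orthogonally as
\begin{equation}\label{pyth}
P=\lambda p_n+R,\qquad \deg R<n,\qquad \|P\|^2=|\lambda|^2+\|R\|^2.
\end{equation}
In particular $\|P\|\geq|\lambda|$, which is the \textit{extremal property} of $p_n$. We write $\ch(\mu)$ for the convex hull of the support, $D>0$ for its diameter, and $d(z)=\dist(z,\ch(\mu))$.

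Our subject is the main theorem of \cite{SimRat}, numbered 2.2 both there and here. It asserts that if $Q_n(z)=\tau_nz^n+\cdots$ satisfies $\|Q_n\|\to1$ and $\tau_n/\kappa_n\to1$, then $Q_n/p_n\to1$ outside $\ch(\mu)$. Simanek derives it from the identity
\[
\frac{Q_n(z)}{p_n(z)}=
\int\frac{\overline{p_n(w)}Q_n(w)}{z-w}\,d\mu(w)\bigg/\int\frac{|p_n(w)|^2}{z-w}\,d\mu(w)
\]
of Saff \cite{Saff}. After establishing the identity, he bounds the denominator from below in a separate lemma, compares the numerator with the denominator by the Schwarz inequality, and reaches the point at infinity by the maximum principle. When its constants are tracked, this argument gives
\begin{equation}\label{old}
\left|\frac{Q_n(z)}{p_n(z)}-1\right|\leq\left(1+\frac{D}{d(z)}\right)^2\|Q_n-p_n\|.
\end{equation}
The same constant appears in the relative asymptotics of Saff and Stylianopoulos \cite[Lemma 2.3]{SaSt}, who follow \cite{SSST}. The special ratios $p_{n-1}/p_n$ have also been studied for large $|z|$ through resolvents of Hessenberg matrices \cite{SimHess}.

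We will dispense with the identity and with all three of the steps that follow it. Our starting point is that the ratio $Q_n/p_n$ takes the value $c$ at $z$ only if the polynomial $Q_n-cp_n$ vanishes at $z$. If $z\notin\ch(\mu)$, then moving this zero to the nearest point of $\ch(\mu)$ shrinks the norm by a fixed factor and preserves the coefficient of degree $n$. So $Q_n-cp_n$ is far from extremal: a fixed proportion of its norm lies in the lower order part of (\ref{pyth}). But that part does not depend on $c$, and it is small by hypothesis. Hence the whole of $Q_n-cp_n$ is small, and $c$ is close to $1$.

The device of moving a zero is due to Fej\'er \cite{Fejer}, who used it to show that the zeros of extremal polynomials lie in the convex hull. See \cite{Totik} for an exposition and \cite{Widom} for a version that moves several zeros at once. The elementary inequality (\ref{angle}) that quantifies the gain is also known; it is \cite[Lemma 2.1]{BaBe}, where it serves to locate zeros of weighted extremal polynomials. Our contribution is to apply the device to $Q_n-cp_n$, so that it controls the values of a ratio. We have not seen the theorem proved in this way.

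Section \ref{key} contains the entire proof, which assumes nothing beyond (\ref{pyth}). In Section \ref{disk} we recover the principal application in \cite{SimRat}, which concerns regular measures on the unit disk.

\section{The Key Inequality}\label{key}

We begin with a quantitative form of Fej\'er's theorem.

\begin{lemma}\label{move}
Let $P=\lambda p_n+R$ with $\deg R<n$. If $P$ vanishes at a point $z\in\bbC\setminus\ch(\mu)$, then
\[
|\lambda|\leq\frac{D}{d(z)}\,\|R\|.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the point of $\ch(\mu)$ nearest to $z$, and put $d=d(z)=|z-\zeta|$. If $w\in\ch(\mu)$, then no point of the segment $[\zeta,w]$ is closer to $z$ than $\zeta$ is, so $\Real[(w-\zeta)\overline{(\zeta-z)}]\geq0$. Since $|w-\zeta|\leq D$, it follows that
\begin{equation}\label{angle}
|w-z|^2\geq|w-\zeta|^2+d^2\geq\left(1+\frac{d^2}{D^2}\right)|w-\zeta|^2.
\end{equation}
The polynomial $\widetilde P(w)=P(w)(w-\zeta)/(w-z)$ has degree at most $n$ and the same coefficient of $w^n$ as $P$, so $\|\widetilde P\|\geq|\lambda|$. By (\ref{pyth}) and (\ref{angle}),
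\[
|\lambda|^2+\|R\|^2=\|P\|^2\geq\left(1+\frac{d^2}{D^2}\right)\|\widetilde P\|^2\geq\left(1+\frac{d^2}{D^2}\right)|\lambda|^2.
\]
Subtract $|\lambda|^2$ from both ends.
\end{proof}

\begin{theorem}[Simanek \cite{SimRat}]\label{main}
For $n\in\bbN$, let $Q_n$ be a polynomial of degree $n$ with leading coefficient $\tau_n$. If
\[
\lim_{n\to\infty}\|Q_n\|=1\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\tau_n}{\kappa_n}=1,
\]
then $Q_n/p_n\to1$ uniformly on compact subsets of $\barc\setminus\ch(\mu)$.
\end{theorem}

\begin{proof}
Write $Q_n=\lambda_np_n+R_n$ as in (\ref{pyth}). Then $\lambda_n=\tau_n/\kappa_n\to1$ and $\|R_n\|^2=\|Q_n\|^2-|\lambda_n|^2\to0$.

Let $z\in\bbC\setminus\ch(\mu)$. Lemma \ref{move} with $\lambda=1$ and $R=0$ shows that $p_n(z)\neq0$. The polynomial $R_n-\frac{R_n(z)}{p_n(z)}\,p_n$ vanishes at $z$, so the lemma gives
\begin{equation}\label{bound}
\left|\frac{Q_n(z)}{p_n(z)}-\lambda_n\right|=\left|\frac{R_n(z)}{p_n(z)}\right|\leq\frac{D}{d(z)}\,\|R_n\|.
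\end{equation}
At $z=\infty$ the left side is $0$. On a compact subset of $\barc\setminus\ch(\mu)$ the distance $d(z)$ has a positive lower bound, and the theorem follows.
\end{proof}

\noindent\textit{Remark 1.} The bound (\ref{bound}) holds for each $n$ separately and does not use the two limit hypotheses. The theorem therefore holds along any subsequence as well.

\vspace{2mm}

\noindent\textit{Remark 2.} Since $\|Q_n-p_n\|^2=|\lambda_n-1|^2+\|R_n\|^2$, the bound (\ref{bound}) implies (\ref{old}) with the smaller constant $\sqrt{1+D^2/d(z)^2}$.

\section{Application: Regular Measures on the Unit Disk}\label{disk}

A measure $\mu$ is \textit{regular on} $\bard=\{z:|z|\leq1\}$ if its support lies in $\bard$ and contains the unit circle, and $\kappa_n^{1/n}\to1$. The next statement contains Theorem 3.4 and Corollary 3.5 of \cite{SimRat}. We deduce it from Theorem \ref{main} as is done there, supplying the details of the standard density argument.

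\begin{corollary}\label{reg}
Let $\mu$ be supported in $\bard$. If $\kappa_{n-1}/\kappa_n\to1$ along an infinite set $\mcn\subseteq\bbN$, then
\[
\lim_{\substack{n\to\infty\\ n\in\mcn}}\frac{zp_{n-1}(z)}{p_n(z)}=1
\]
uniformly on compact subsets of $\barc\setminus\bard$. If $\kappa_n^{1/n}\to1$, and in particular if $\mu$ is regular on $\bard$, then there is such a set $\mcn$ of asymptotic density $1$.
\end{corollary}

\begin{proof}
Take $Q_n(z)=zp_{n-1}(z)$, for which $\lambda_n=\kappa_{n-1}/\kappa_n$. By the extremal property and the assumption on the support, $\lambda_n\leq\|Q_n\|\leq1$. Both hypotheses of Theorem \ref{main} therefore hold along $\mcn$. Since $\ch(\mu)\subseteq\bard$, this proves the first claim.

Now suppose $\kappa_n^{1/n}\to1$ and put $t_j=-\log\lambda_j\geq0$. Then $t_1+\cdots+t_n=\log(\kappa_n/\kappa_0)=o(n)$, so we may choose positive numbers $\epsilon_n$ decreasing to $0$ with $t_1+\cdots+t_n\leq n\epsilon_n^2$ for all $n$. Let $\mcn=\{j:t_j\leq\epsilon_j\}$. Every $j\leq n$ outside $\mcn$ has $t_j>\epsilon_n$, so there are at most $n\epsilon_n$ such $j$. Thus $\mcn$ has density $1$, and $\lambda_n\to1$ along it.
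\end{proof}

\end{document}
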